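\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\capa}{\operatorname{cap}}
\begin{document}

\title{Exact laws for the orientation of particle attachment
in diffusion limited aggregation (DLA)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous results for the angle between the bond of an arriving
particle and the radial direction in planar off-lattice DLA. For a cluster of
$N$ particles and radius $R$, the correlation of the growth velocity with the
radial direction equals $\sqrt N/R$ up to constant factors. Its decay exponent
is thus exactly $1/D-1/2$, where $D$ is the fractal dimension. The forward bias,
resolved according to the local growth rate, cannot decay faster. At the
accepted value of $D$ it therefore decays more slowly than the amplitude
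$N^{-0.0997}$ fitted by Lam [cond-mat/9410001]. We also prove that the density
of the angle stays between two positive constants, and that the turning of the
flux lines becomes isotropic if and only if the variance of the logarithmic
growth rate diverges. Convergence of the unweighted density to a constant is
not proved.
\end{abstract}
\maketitle

\section{Introduction}

In diffusion limited aggregation (DLA) \cite{Witten}, Brownian particles arrive
one at a time and stick to a cluster on first contact. Large planar clusters
appear to be fractals of dimension $D=1.713(3)$ \cite{DLP}, but little has been
proved about them. The radius grows at most as $N^{2/3}$ \cite{Kesten}, and
optimally packed shapes have recently been excluded \cite{DJ}. Whether the
density tends to zero is still open \cite{DJ}.

Our subject is the local isotropy of the clusters. Meakin and Vicsek \cite{MV}
reported different radial and tangential density correlations. Lam \cite{Lam}
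measured instead the distribution $P(\theta,N)$ of the angle of attachment. He
found $P\simeq1/2\pi+a_1(N)\cos\theta$ with $a_1\sim N^{-0.0997(3)}$, and
concluded by extrapolation that large clusters are locally isotropic. Hegger
and Grassberger \cite{HG} observed a similar decay for deposition on a line.
The explanation offered so far is a phenomenological model, in which a flux
line makes uncorrelated and isotropic turns on its way to the cluster
\cite{Lam,Lam96}. We know of no rigorous result on this distribution and of no
exact relation between a decay exponent of the angle and $D$. Here we obtain
both, for the same model and without a scaling hypothesis.

Specifically, the particles have unit diameter and centers
$x_0=0,x_1,x_2,\dots$, which we regard as complex numbers. Let $j'$ be the
parent of particle $j$ and let $r_j=|x_{j'}|$. The angle of attachment
$\theta_j$ is measured from $x_{j'}$ to the bond $x_j-x_{j'}$. For children of
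the seed it is measured from the real axis. The center of a walker is stopped
by the set $K_n=\bigcup_{i\le n}\overline B(x_i,1)$, of radius
$R_n=1+\max_{i\le n}|x_i|$. Let $G_n$ be the Green function of the exterior of
$K_n$ with pole at infinity, extended by zero. The law of $x_{n+1}$ is the
harmonic measure $d\omega_n=|\nabla G_n|\,ds/2\pi$. We define
\begin{equation}
 g_j=|\nabla G_{j-1}(x_j)|,\qquad W_j=r_jg_j .
\end{equation}
Thus $W_j$ is the growth rate at the site of attachment, normalized to be close
to $1$ on a smooth circular cluster. The growth velocity in the local radial
frame is $We^{i\theta}$.

\section{Results}

Throughout, $c$ and $C$ are positive absolute constants that may change from
line to line, and $u\asymp v$ means $cv\le u\le Cv$. Let $\langle\cdot\rangle$
be the average over the particles $1\le j\le N$ and over the ensemble. The
density of the cluster is measured by $\rho_N=N/\E R_N^2$. The dipole and
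quadrupole anisotropies of the growth velocity are
\begin{equation}
 \alpha_1(N)=\frac{\langle W\cos\theta\rangle}{\langle W^2\rangle^{1/2}},
 \qquad
 \alpha_2(N)=\frac{\langle W^2\cos2\theta\rangle}{\langle W^2\rangle}.
\end{equation}
We also consider the unweighted attachments, sorted by growth rate. Let $m(w)$
be the mean of $\cos\theta$ given $W=w$, and let
$A(N)=\langle m(W)^2\rangle^{1/2}$. The amplitude $a_1$ measures the mean of
this forward bias, and $A$ is its root mean square.

\begin{theorem}\label{T1}
For all large $N$,
\begin{equation}\label{law}
 \alpha_1(N)\asymp\rho_N^{1/2},\qquad \alpha_2(N)\asymp\rho_N,\qquad
 A(N)\ge c\rho_N^{1/2}\ge cN^{-1/6}.
\end{equation}
For almost every cluster, $\alpha_1$ computed from its own first $N$ particles
satisfies $\alpha_1\asymp\sqrt N/R_N$ for all large $N$.
\end{theorem}

These anisotropies therefore vanish asymptotically if and only if the density
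does. If $\E R_N^2=N^{2/D+o(1)}$, they decay as power laws with the exponents
\begin{equation}\label{exponents}
 \frac1D-\frac12\quad\text{for }\alpha_1,\qquad
 \frac2D-1\quad\text{for }\alpha_2 .
\end{equation}

The second result concerns the histogram of Ref.~\cite{Lam} itself. As there,
$P(\theta,N)$ is the ensemble density of $\theta_j$, averaged over
$2N/3<j\le4N/3$.

\begin{theorem}\label{T2}
For all large $N$ and almost all $\theta$,
\begin{equation}
 c\le P(\theta,N)\le C .
\end{equation}
For almost every cluster and every arc $I$ of positive length, the fraction of
the particles $2N/3<j\le4N/3$ with $\theta_j\in I$ lies between $c|I|$ and
$C|I|$ for all large $N$.
\end{theorem}

Attachment is thus isotropic up to a constant factor, and backward attachments
never die out. A third theorem, on the flux lines, is given in
Sec.~\ref{S_flux}.

\section{Derivations}

\subsection{Electrostatic estimates}

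Let $K$ be a connected finite union of closed unit discs with centers $x_i$,
one of which is $0$. Write $R$, $G$ and $\omega$ for its radius, Green function
and harmonic measure. We use three classical facts \cite{GM}. The function $G$
is subharmonic and equals $\int\ln|z-y|\,d\omega(y)-\ln\capa K$. The capacity
satisfies $R/4\le\capa K\le R$. Beurling's estimate gives
\begin{equation}\label{beurling}
 \omega(B(z,s))\le C\sqrt{s/R}.
\end{equation}

Packing gives $R_N^2\ge N/4$. For the opposite bound we recall Kesten's
argument \cite{Kesten}. If $R_N\ge2k+1$, there is a line of descent of $k$
particles whose parents all lie at distance at least $k$ from the seed. By
Eq.~(\ref{beurling}), each specified link has conditional probability at most
$Ck^{-1/2}$. Hence, for $k\ge CN^{2/3}$,
\begin{equation}\label{kesten}
 \PP(R_N\ge2k+1)\le(N+1)\binom Nk(Ck^{-1/2})^k\le(N+1)e^{-k}.
\end{equation}
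In particular $\E R_N^2\le CN^{4/3}$, and almost surely $R_N\le CN^{2/3}$ for
all large $N$.

If $G$ vanishes on $\overline B(y,s)$, comparison with $\ln(|z-y|/s)$ in an
annulus gives
\begin{equation}\label{barrier}
 |\nabla G|\le\frac1{s\ln2}\max_{\overline B(y,2s)}G
 \quad\text{on }\partial B(y,s).
\end{equation}
Let $H_i$ be the maximum of $G$ on $\overline B(x_i,3)$. Since $G(x_i)=0$, the
mean of $G$ on the circle $|z-x_i|=6$ is $\int\ln^+(6/|y-x_i|)\,d\omega(y)$.
Here $|y-x_i|\ge1$. The Poisson formula bounds $H_i$ by three times this mean.
Therefore
\begin{equation}\label{local}
 |\nabla G|\le CH_i\le C\omega(B(x_i,6))\quad\text{on }\partial B(x_i,1).
\end{equation}

Now let $\ell_n=\capa K_n$ and $\Delta_j=\ln(\ell_j/\ell_{j-1})$. The next
lemma is an off-lattice form of the capacity increment behind Halsey's relation
$\tau(3)=D$ for the multifractal spectrum of $\omega$
\cite{Halsey,Halsey26}. For rigorous lattice counterparts see
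Refs.~\cite{Lawler,LS}.

\begin{lemma}\label{L1}
$c\,g_j^2\le\Delta_j\le C\,\omega_{j-1}(B(x_{j'},6))^2$.
\end{lemma}

\begin{proof}
The function $u=G_{j-1}-G_j$ is bounded and harmonic outside $K_j$, and equals
$\Delta_j$ at infinity. It vanishes on $K_{j-1}$ and has Laplacian
$2\pi(\omega_{j-1}-\omega_j)$. Hence
\begin{equation}\label{increment}
 \Delta_j=\int G_{j-1}\,d\omega_j=\frac1{2\pi}\int|\nabla u|^2\,dA .
\end{equation}
Only the new circle contributes to the first integral. On it
$G_{j-1}\le H_{j'}$, where $H_{j'}$ refers to $K_{j-1}$. Its
$\omega_j$-measure is at most $CH_{j'}$, by Eq.~(\ref{barrier}) and
$G_j\le G_{j-1}$. Equation (\ref{local}) now gives the upper bound.

For the lower bound, apply Eq.~(\ref{barrier}) to the disc of radius $1/8$ that
lies in the disc of the parent and touches its boundary at $x_j$. Then use
subharmonicity and the Poincar\'e inequality:
\[
 g_j^2\le C\max_{\overline B(x_j,3/8)}G_{j-1}^2
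 \le C\int_{B(x_j,1)}G_{j-1}^2\,dA
 \le C\int_{B(x_j,1)}|\nabla G_{j-1}|^2\,dA .
\]
The last step is valid because $G_{j-1}$ vanishes on a fixed fraction of
$B(x_j,1)$. On this disc $u=G_{j-1}$, so Eq.~(\ref{increment}) completes the
proof.
\end{proof}

The angle enters through the complex field
\begin{equation}\label{field}
 F(z)=z\,(\partial_xG-i\partial_yG).
\end{equation}
It is holomorphic in the exterior of $K$, and $F(\infty)=1$. It is also
bounded. Indeed $G\le\ln|z-x_i|$ there for every $i$, so
$G\le\operatorname{dist}(z,K)$ and $|\nabla G|\le2$. The mean value property
and Jensen's inequality give
\begin{equation}\label{mean}
 \int F^k\,d\omega=1\quad(k=1,2,\dots),\qquad\int\ln|F|\,d\omega\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

Write $\E_n$ and $\PP_n$ for conditioning on the first $n$ attachments. At the
point $x_j$ the gradient of $G_{j-1}$ points along the bond. The field of
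$K_{j-1}$ at that point is therefore
\begin{equation}\label{Fj}
 F_j=W_je^{-i\theta_j}+g_j,
\end{equation}
and $\E_{j-1}F_j^k=1$ by Eq.~(\ref{mean}). Taking real parts for $k=1,2$,
\begin{equation}\label{sumrule}
 \langle W\cos\theta\rangle=1-\langle g\rangle,\qquad
 \langle W^2\cos2\theta\rangle=1-2\langle gW\cos\theta\rangle-\langle g^2\rangle .
\end{equation}
Lemma \ref{L1} also gives, for every history,
\begin{equation}\label{gsum}
 \sum_{j\le N}g_j^2\le C\ln\ell_N\le C\ln(N+1).
\end{equation}

It remains to determine $\langle W^2\rangle$. Put
$Y_j=(r_j+2)^2\Delta_j$ and $Z_j=(r_j+2)^2g_j^2$. We first show that every
history with $R_N\ge8$ satisfies
\begin{equation}\label{Ysum}
 \sum_{j\le N}Y_j\asymp R_N^2 .
\end{equation}
The upper bound follows from $r_j+2\le8\ell_{j-1}$ and
$2\ell_{j-1}^2\Delta_j\le\ell_j^2-\ell_{j-1}^2$.

For the lower bound, adjoin the disc $\overline B(0,R_N/8)$ to each $K_j$ with
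$j\le N$. Let $\tilde\Delta_j$ be the increments of $\ln\capa$ for the enlarged
sets. Enlarging the sets decreases the Green function, and also decreases the
harmonic measure on the part of the new circle that remains exposed. So
$\tilde\Delta_j\le\Delta_j$ by Eq.~(\ref{increment}). Moreover
$\tilde\Delta_j=0$ when $r_j+2\le R_N/8$. The enlarged capacity rises from
$R_N/8$ to at least $R_N/4$. Hence the $\Delta_j$ with $r_j+2>R_N/8$ add up to
at least $\ln2$, which proves Eq.~(\ref{Ysum}).

Next we show that
\begin{equation}\label{YZ}
 Z_j\le CY_j,\qquad \E_{j-1}Y_j\le C\,\E_{j-1}Z_j .
\end{equation}
The first inequality is contained in Lemma \ref{L1}. For the second, let $p_i$
be the conditional probability that $j'=i$. Lemma \ref{L1} gives
\[
 \E_{j-1}Y_j\le C\sum_i(|x_i|+2)^2p_i
 \Big(\sum_{l:\,|x_l-x_i|\le7}p_l\Big)^2
 \le C\sum_i(|x_i|+2)^2p_i^3 .
\]
Here we used $p_ip_l^2\le p_i^3+p_l^3$ and the bounded number of terms in the
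inner sum. The exposed part of circle $i$ has length at most $2\pi$. By
H\"older's inequality, $p_i^3$ is at most the integral of
$|\nabla G_{j-1}|^2\,d\omega_{j-1}$ over that part. This proves Eq.~(\ref{YZ}).

Since $W_j^2\le Z_j\le2W_j^2+8g_j^2$ and $R_N^2\ge N/4$,
Eqs.~(\ref{gsum})--(\ref{YZ}) yield
\begin{equation}
 \langle W^2\rangle\asymp1/\rho_N\le CN^{1/3}.
\end{equation}
We also have $\langle g^2\rangle\le CN^{-1}\ln N$. By the Cauchy--Schwarz
inequality, both right-hand sides in Eq.~(\ref{sumrule}) are then $1+o(1)$.
This proves the first two relations in Eq.~(\ref{law}). The third follows from
\[
 \langle W\cos\theta\rangle=\langle W\,m(W)\rangle
 \le\langle W^2\rangle^{1/2}A(N).
\]

Consider finally a single cluster. The martingale
$\sum_{j\le N}(\operatorname{Re}F_j-1)$ has variance at most
$\sum_{j\le N}\E Z_j\le CN^{4/3}$. Doob's inequality along dyadic values of $N$
shows that it is almost surely $o(N)$. By Eqs.~(\ref{Fj}) and (\ref{gsum}),
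$N^{-1}\sum_{j\le N}W_j\cos\theta_j\to1$ almost surely.

For the denominator of $\alpha_1$, let $\xi_j\in[0,b]$ be any adapted sequence.
Put $S=\sum_{j\le N}\xi_j$ and $\bar S=\sum_{j\le N}\E_{j-1}\xi_j$. On $[0,1]$
we have $e^y\le1+2y$ and $e^{-y}\le1-y/2$. So $e^{(S-2\bar S)/b}$ and
$e^{(\bar S/2-S)/b}$ have mean at most $1$, and with probability at least
$1-2N^{-2}$,
\[
 S\le2\bar S+2b\ln N,\qquad\bar S\le2S+4b\ln N .
\]
By Lemma \ref{L1} and Eq.~(\ref{beurling}), $Y_j$ and $Z_j$ are at most
$CR_{j-1}$. We apply the two inequalities to $Y_j$ and to $Z_j$, each
multiplied by the indicator of $R_{j-1}\le CN^{2/3}$, with $b$ of order
$N^{2/3}$. Equations (\ref{kesten}) and (\ref{YZ}) and the Borel--Cantelli
lemma give $\sum_{j\le N}Y_j\le C\sum_{j\le N}Z_j+o(N)$ almost surely. Together
with Eqs.~(\ref{gsum})--(\ref{YZ}), this shows that
$\sum_{j\le N}W_j^2\asymp R_N^2$ for all large $N$. \qed

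\subsection{Proof of Theorem \ref{T2}}

The upper bound holds for every cluster. Each circle has exactly one point with
a given angle $\theta$. By Eq.~(\ref{local}), the conditional density of the
next angle is at most
\begin{equation}\label{upper}
 C\sum_i\omega(B(x_i,6))\le C,
\end{equation}
since the centers are at least a unit distance apart. Dembo and Junge
\cite{DJ} use a similar bound on hitting densities to control near contacts.

The lower bound must use the dynamics, since a ring of touching particles has
no backward attachments. We insert extra walkers into the history and let them
build a small hook. Local modification is a familiar device, going back to
Kesten's pattern theorem \cite{Kesten63}. The difficulty here is that a site
may be screened before the hook is complete. We avoid estimating this screening
by counting the undisturbed intervals of time.

\begin{lemma}\label{L2}
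Let $n$ be large and $M=\lceil n^{0.9}\rceil$. Suppose that
$\PP_n(R_{n+M}\le n^{0.7})\ge1/2$. Then for every arc $I$,
\[
 \E_n\#\{n<j\le n+M:\theta_j\in I\}\ge c|I|M .
\]
\end{lemma}

\begin{proof}
By subdivision we may assume $|I|\le10^{-3}$. We start all walkers uniformly on
one sufficiently large circle, so that their paths are independent and
identically distributed.

\emph{Step 1: cells.} Fix $L=1000$ and tile the plane by half-open squares $Q$
of side $1/2$. Let $B_Q$ be the closed disc of radius $8L$ about the center of
$Q$. Given a set $X$ of particle centers, define two probabilities for a new
walker:
\begin{itemize}
\item $f(Q)$, that it first comes within distance $L$ of $X$ at a point of $Q$;
\item $e(Q)$, that it enters $B_Q$ before sticking.
\end{itemize}
Then $\sum_Qf(Q)=1$, and $e(Q)$ can only decrease as the cluster grows.

Call $Q$ \emph{near} $X$ if its center is within $L+2$ of $X$. A walker that
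enters $B_Q$ for such a cell has probability at least $c$ of sticking within
$16L$ of $Q$. Any point is within $16L$ of boundedly many cells. Hence
\begin{equation}\label{visits}
 \sum_{Q\text{ near }X}e(Q)\le C .
\end{equation}

Call $Q$ \emph{outer} if its distance from the seed is at least $4L$. We claim
that if $\sqrt n/2\le R\le n^{0.7}$, then
\begin{equation}\label{rich}
 \sum_{Q\text{ outer},\ e(Q)\ge1/M}f(Q)\ge\frac14 .
\end{equation}
Note that $f(Q)=\omega^L(Q)$, where $\omega^L$ is the harmonic measure of the
union of the discs of radius $L$ centered on $X$. Let $g$ be the boundary
gradient of the corresponding Green function. After rescaling by $L$,
Eqs.~(\ref{beurling}), (\ref{local}) and (\ref{mean}) give
\[
 g\le Ce(Q)\ \text{ in }Q,\qquad g\le CR^{-1/2},\qquad
 \int\ln g\,d\omega^L\ge-\ln(R+L).
\]
So $\ln(CR^{-1/2}/g)$ is nonnegative, with mean at most $\frac12\ln R+C$. By
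Markov's inequality, $g\ge R^{-5/4}$ on a set of measure at least $1/3-o(1)$.
The cells meeting this set have $e(Q)\ge cn^{-7/8}\ge1/M$. The cells that are
not outer carry measure $o(1)$ by Eq.~(\ref{beurling}). This proves
Eq.~(\ref{rich}).

\emph{Step 2: the hook.} Let $Q$ be an outer cell containing a point $w$ at
distance exactly $L$ from $X$, and let $y_0\in X$ be a nearest center. We show
that seven walkers, started anywhere in $Q$, can form a line of descent from
$y_0$ whose last angle lies in $I$. They will stay in $B(y_0,L+3)$. The
conditional probability of success will be at least $c$ for each of the first
six and at least $c|I|$ for the seventh.

Choose coordinates with $y_0=0$ and $w=L$. The open disc $B(L,L)$ contains no
center. Choose $\psi\in[-\pi,\pi]$ so that the angle from the radial direction
at $y_0$ to $e^{i\psi}$ is the midpoint of $I$. The ideal hook is
\[
 y_k=k\ \ (k\le4),\qquad y_5=4+e^{i\psi/2},\qquad
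 y_6=4+2e^{i\psi/2},\qquad y_7=y_6+e^{i\psi}.
\]
We join each $y_k$ to $w$ by a path $\Gamma_k$. For $k\le4$ it is the real
segment $[k,L]$. For $k=5,6$ it leaves $y_k$ in the direction $e^{i\psi/2}$.
For $k=7$ it runs one unit in the direction $e^{i\psi}$ and then continues in
the direction $e^{i\psi/2}$. On reaching the circle $|z-4|=10$, these last
three paths follow the shorter arc to $14$ and then the real axis to $L$.

The first unit of $\Gamma_k$ points directly away from the parent $y_{k-1}$,
and the rest stays at distance at least $2$ from it. We check that $\Gamma_k$
stays at distance at least $1.4$ from every other center present.

(i) An old center $y\ne0$ satisfies $|y|\ge1$ and
$2L\operatorname{Re}y\le|y|^2$. Hence $|y-t|^2\ge1-t/L+t^2>1.4^2$ for
$t\in[1,L]$. The points of the paths off the real axis have
$\operatorname{Re}z\ge2$ and $|z|\le14$. They lie in $B(L,L-1.8)$.

(ii) For the centers of the hook, the case $k\le6$ is immediate from
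$|\psi|/2\le\pi/2$. The straight parts of $\Gamma_7$ inside the circle consist
of points $y_6+se^{i\psi}+te^{i\psi/2}$ with $s\ge1$ and $t\ge0$. For the same
reason, these are at distance at least $\sqrt2$ from $y_4$ and $y_5$. They have
real part at least $5$ if $|\psi|\le\pi/2$, and
$|\operatorname{Im}z|\ge\sqrt2$ otherwise. This clears $y_0,\dots,y_3$.

Now allow each bond to deviate from its ideal direction by $0.01$. The first
six centers then move by at most $0.06$. Translate $\Gamma_k$ together with the
parent. Let the \emph{channel} be the union of $B(w,2)$ and the
$0.1$-neighborhood of the translated path. The channel stays farther than $1$
from every center except the parent, and its length is bounded. Harnack's
inequality along the channel and Hopf's lemma at its end give the following. A
walker started in $Q$ hits the allowed arc of the parent, without leaving the
channel, with density at least $c$. Since $Q$ is outer, the radial direction
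changes by less than $0.004$ along the hook. The allowed arc of the seventh
walker therefore includes all angles in $I$. This completes Step 2.

\emph{Step 3: insertion.} Continue the cluster from time $n$ with $M-7$
\emph{reference} walkers. Let $f_t$ and $e_t$ refer to the cluster after $t$ of
them, where $0\le t\le M-7$. For each $Q$, divide these times into
\emph{runs}: a new run begins at $t$ whenever walker $t$ enters $B_Q$ before
sticking. During a run the centers in $B_Q$ do not change. For a run $J$ of $Q$
put
\[
 \phi(Q,J)=\sum_{t\in J}f_t(Q).
\]
If $Q$ is outer and $\phi(Q,J)>0$, one choice of $w$ and $y_0$ serves for the
whole run.

Take $t_1\le\dots\le t_7$ in such a run, and insert seven independent walkers
at these times. Require the $k$th to make its first approach within $L$ of the
reference cluster in $Q$, and then to behave as in Step 2. Before that approach
it cannot touch the hook, which lies within distance $7$ of $y_0$. The
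intervening reference walkers avoid $B_Q$, so they stick exactly where they did
before. Given the reference walkers, the hook is thus completed with
probability at least $c|I|\prod_kf_{t_k}(Q)$. These events are disjoint for
different cells.

For fixed $t_1,\dots,t_7$, the enlarged sequence consists of $M$ independent
walkers and has the law of the true process. A particle is the last member of
at most one line of descent of length seven. Summing over the insertion times,
\begin{equation}\label{count}
 \E_n\#\{n<j\le n+M:\theta_j\in I\}\ge\frac{c|I|}{7!}\,
 \E_n\sum_{Q\text{ outer}}\sum_J\phi(Q,J)^7 .
\end{equation}

\emph{Step 4: counting runs.} Retain the runs of outer cells with $\phi>0$, but
discard the first run of $Q$ if $e_0(Q)<1/M$. Let $\mathcal N$ be the number
retained. A retained first run belongs to a cell near the initial cluster, so
by Eq.~(\ref{visits}) there are at most $CM$ of them. Every other retained run
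begins when a walker enters $B_Q$ for a cell near the current cluster. By
Eq.~(\ref{visits}), each walker does so for at most $C$ cells on average. Thus
$\E_n\mathcal N\le CM$.

If $Q$ is outer, $f_t(Q)>0$ and $e_t(Q)\ge1/M$, the run containing $t$ is
retained, because $e_0\ge e_t$. Equation (\ref{rich}) and the hypothesis of the
lemma therefore give $\E_n\sum\phi\ge(M-6)/8$, where the sum is over retained
runs. By H\"older's inequality,
\[
 \E_n\sum\phi^7\ge\frac{(\E_n\sum\phi)^7}{(\E_n\mathcal N)^6}\ge cM .
\]
Substitution into Eq.~(\ref{count}) proves the lemma.
\end{proof}

Divide time into blocks by setting $n_{k+1}=n_k+\lceil n_k^{0.9}\rceil$. The
hypothesis of Lemma \ref{L2} fails at $n_k$ with probability at most
$2\PP(R_{n_{k+1}}>n_k^{0.7})$, which is summable by Eq.~(\ref{kesten}). Summing
the lemma over the blocks contained in $(2N/3,4N/3]$ gives
$\int_IP(\theta,N)\,d\theta\ge c|I|$ for every arc $I$.

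For a single cluster, subtract from the count in each block its conditional
mean. This gives martingale differences bounded by $n_{k+1}-n_k$. Since
$n_k\asymp k^{10}$, the series $\sum_k(n_{k+1}-n_k)^2/n_k^2$ converges. Their
partial sums are therefore $o(n_k)$ almost surely. Lemma \ref{L2} and
Eq.~(\ref{upper}) now give the two bounds for all arcs with rational endpoints,
and hence for all arcs. \qed

\section{Turning of the flux lines}\label{S_flux}

The model of Ref.~\cite{Lam} leads to a diffusion equation for the direction of
a flux line. We now replace it by an identity, which needs no assumption about
the turns.

Fix a DLA cluster. Its exterior, with the point at infinity, is simply
connected, so the field (\ref{field}) has no zeros there. We can write
\[
 \ln F=\Lambda-i\Theta,\qquad\Lambda(\infty)=\Theta(\infty)=0 .
\]
Here $\Theta$ is the angle from the radial direction to the flux line, followed
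continuously from infinity, and $\Lambda=\ln(|z||\nabla G|)$ is the logarithmic
growth rate. At a point of attachment, $\Theta$ agrees with $\theta$ modulo
$2\pi$ up to $O(1/r)$, where $r$ is the distance to the seed. We measure the
turning by
\begin{equation}
 dT=\frac1\pi\,G\,|\nabla\Theta|^2\,dA .
\end{equation}
This is the expected quadratic variation of $\Theta$ that a walker accumulates
in $dA$. Let $V$ be the total mass of $T$. Let $q$ and $p$ be the distributions
of $\Theta$ modulo $2\pi$ under $T$ and under $\omega$, respectively.

\begin{theorem}\label{T3}
For almost every cluster of sufficiently large size,
\begin{equation}\label{diffusion}
 \tfrac12q''=p-\delta_0,\qquad
 V=\int\Theta^2\,d\omega=\operatorname{Var}_\omega\Lambda ,
\end{equation}
and
\begin{equation}\label{turns}
 \frac cV\le\max_\vartheta\Big|\frac{2\pi q(\vartheta)}V-1\Big|
 \le\frac{\pi^2}V .
\end{equation}
\end{theorem}

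\begin{proof}
Almost surely the boundary consists of finitely many arcs meeting at nonzero
angles. Near a corner $z_0$, the field behaves as a power of $z-z_0$. So
$\Theta$ is bounded and $\Lambda$ has only logarithmic singularities. Apply
Green's formula on $\{G>\epsilon\}$ and let $\epsilon\to0$. For smooth $h$ this
gives
\[
 \int h(\Theta)\,d\omega-h(0)=\frac12\int h''(\Theta)\,dT .
\]
Periodic functions $h$ give the first relation in Eq.~(\ref{diffusion}), and
$h(\Theta)=\Theta^2$ gives $V=\int\Theta^2d\omega$. The function $\Lambda$ is
harmonic, vanishes at infinity, and satisfies $|\nabla\Lambda|=|\nabla\Theta|$.
It therefore has mean zero and second moment $V$.

Let $\kappa(\vartheta)=(\pi-|\vartheta|)^2/4\pi$ on $[-\pi,\pi]$, extended
periodically. Then $\kappa''=1/2\pi-\delta_0$, and so
\[
 q=\frac V{2\pi}+2(\kappa-\kappa*p).
\]
Since $0\le\kappa\le\pi/4$, the upper bound in Eq.~(\ref{turns}) follows.

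For the lower bound, the choice $h=\cos$ gives
$\int q\cos\vartheta\,d\vartheta=2(1-\int\cos\Theta\,d\omega)$. The density of
$\theta$ is bounded by Eq.~(\ref{upper}), and $r$ is large with high
probability by Eq.~(\ref{beurling}). The right-hand side is therefore at least
$c$.
\end{proof}

The directions in which flux lines point while turning thus become uniform if
and only if $V\to\infty$, however strongly the turns are correlated. The tools
in this proof are classical. The martingale view of $\ln F$ is due to Makarov
\cite{Makarov}, and the joint statistics of winding and harmonic measure were
studied for conformally invariant curves by Duplantier and Binder \cite{DB}.

\section{Discussions}

Theorem \ref{T1} replaces a fitted exponent by a scaling law for the anisotropy
of the growth velocity. With $D=1.713$, the exponents in Eq.~(\ref{exponents})
are $0.084$ and $0.168$.

It also limits how the measurement of Ref.~\cite{Lam} can be read. If the
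forward bias $A(N)$ decayed as $N^{-0.0997}$, Eq.~(\ref{law}) would force
$D\le1.668$, well below the accepted value. If the measured values of both
exponents are asymptotic, the bias must depend on the growth rate. The ratio of
its root mean square to its mean then diverges, at least as fast as about
$N^{0.016}$. In that case the single amplitude $a_1$ overstates the rate at
which DLA loses the radial direction.

Theorem \ref{T3} identifies the diffusion constant $\nu$ of the
phenomenological model, in which $V\simeq2\nu\ln N$. Suppose that the
multifractal law $\int|F|^s\,d\omega\sim R^{\,s-\tau(1+s)}$ holds and may be
differentiated twice at $s=0$. Then $\nu=-\tau''(1)/2D$. Unlike the three
theorems, this relation rests on a scaling assumption.

We have not proved that $P(\theta,N)\to1/2\pi$, nor determined the exponent of
$a_1$ itself. Theorem \ref{T2} gives uniformity only up to constants, which we
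have not optimized. The vanishing of $\alpha_1$ and $\alpha_2$ does not imply
uniformity either, since Eq.~(\ref{mean}) holds even for a straight chain of
particles. Theorem \ref{T1} shows one obstacle to going further. Any proof of
isotropy that survives conditioning on the growth rate would give $A(N)\to0$,
and hence $\E R_N^2/N\to\infty$. It would thereby establish the mean-square
form of the open zero-density conjecture.

\end{document}
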